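\documentclass[a4paper,10pt,oneside]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=3cm]{geometry}

\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\U}{\mathbb{U}}
\newcommand{\K}{\mathbb{K}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cat}{{}^\frown}
\newcommand{\ZFC}{\textsc{zfc}}

\begin{document}

\title{The Two-Quantifier Theory of the Generic Multiverse}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 03E40; Secondary 03B25, 03E35}
\keywords{generic multiverse, amalgamability, intermediate models, initial segments, extension of embeddings, decidability}

\begin{abstract}
We study the forcing extensions of an arbitrary countable transitive model of set theory, ordered by inclusion. Using a new tree forcing, we show that every finite poset with a least element in which bounded pairs have joins occurs as an initial segment, with the unbounded pairs nonamalgamable. In particular, over any ground model, every finite lattice is the lattice of all intermediate models of some forcing extension. We also determine exactly when embeddings of finite semilattices always extend. It follows that the $\forall\exists$-theory of this order is decidable and independent of the ground model, while the $\forall\exists\forall$-theory is undecidable. This answers the extension-of-embeddings question of Habi\v{c}, Hamkins, Klausner, Verner and Williams. We answer their amalgamation question for the hyperuniverse as well.
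\end{abstract}

\maketitle

\section{Introduction}

From a model of set theory one can move up to a forcing extension or down to a ground, and the models reachable in finitely many such steps form its \emph{generic multiverse} \cite{Woo11}. Under inclusion this collection resembles a degree structure, except that two models need not have an upper bound. Such \emph{nonamalgamable} pairs go back to Mostowski \cite{Mos76}. Habi\v{c}, Hamkins, Klausner, Verner and Williams \cite{HHK19} developed his method into the blockchain construction and showed that the existential theory of the multiverse is decidable. The range of forcing notions known to produce nonamalgamability has since been enlarged \cite{HWZ25}.

These results tell us which finite configurations of models occur somewhere. It is a different matter to say what must lie around a configuration that is handed to us. This is the extension-of-embeddings problem, posed in \cite[Question~5.6]{HHK19} together with the problem of deciding the $\forall\exists$-theory. Here we solve the first problem. We solve the second for the forcing extensions of an arbitrary model, and hence for every generic multiverse that has a least element.

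Throughout, a \emph{model} is a countable transitive model of \ZFC. We fix a model $M$ and a real $z\subseteq\omega$ coding its height, so that $z$ lies in no model of that height. Let $\U$ be the set of all set-forcing extensions of $M$, including $M$ itself. This is the cone above $M$ in the generic multiverse \cite[Lemma~1.2]{HHK19}. By Usuba's theorem \cite{Usu17}, every finite configuration in a generic multiverse lies in such a cone, and $\U$ is the whole multiverse when $M$ has no proper ground. A least element, or \emph{bedrock}, exists for example in the multiverse of a model of $V=L$, and in that of a model with an extendible cardinal \cite{Usu19}.

We use the intermediate model theorem freely (see \cite[Chapters~15 and~16]{Jec03}): if $N$ is a model with $M\subseteq N\subseteq M[G]$, then $N$ is a forcing extension of $M$ and a ground of $M[G]$. For every set of ordinals $a\in M[G]$ there is a least model $M[a]$ containing $M$ and $a$, and every member of $\U$ has this form. Thus two amalgamable members of $\U$ have a join. We let $\U^\infty$ be $\U$ with a new top element $\infty$, so that $N\vee N'=\infty$ just when $N$ and $N'$ are nonamalgamable.

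\begin{definition}
A \emph{semilattice} is a join-semilattice with a least element $0$ and a greatest element $\infty\neq0$. Substructures and embeddings must respect $\vee$, $0$ and $\infty$. A semilattice $Q$ is an \emph{end extension} of a substructure $P$ if every element of $Q$ that lies below an element of $P\setminus\{\infty\}$ belongs to $P$.
\end{definition}

We prove four theorems.

\begin{theorem}\label{thm:segments}
Every finite semilattice can be embedded into $\U^\infty$ in such a way that $\U^\infty$ is an end extension of the image. In particular, every finite lattice is isomorphic to the lattice of all models between $M$ and some forcing extension of $M$.
\end{theorem}

\begin{theorem}\label{thm:extension}
Let $P\subseteq Q$ be finite semilattices. Every embedding of $P$ into $\U^\infty$ extends to an embedding of $Q$ if and only if $Q$ is an end extension of $P$.
\end{theorem}

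Theorem~\ref{thm:star} is a version for the $*$-embeddings of posets considered in \cite{HHK19}.

\begin{theorem}\label{thm:theory}
The $\forall\exists$-theory of $(\U^\infty,\leq,\vee,0,\infty)$ is decidable and does not depend on $M$. The $\forall\exists\forall$-theory of $(\U,\subseteq)$ is undecidable, and so is that of every generic multiverse.
\end{theorem}

The last theorem concerns the \emph{hyperuniverse}, the collection of all models of a fixed height, and answers \cite[Question~5.7]{HHK19}. Friedman and Hathaway \cite{FH21} proved the case in which both sets are singletons.

\begin{theorem}\label{thm:hyper}
Let $\mathcal P\neq\varnothing$ and $\mathcal N$ be finite sets of models of the same height, with no member of $\mathcal N$ contained in a member of $\mathcal P$. Then some model of that height amalgamates, in the hyperuniverse, with every member of $\mathcal P$ and with no member of $\mathcal N$.
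\end{theorem}

The plan of deciding $\forall\exists$-sentences by an initial segment theorem and an extension theorem comes from the work of Shore and Lerman on the Turing degrees (see \cite{Ler83}). Jockusch and Slaman \cite{JS93} added the join. Barnes \cite{Bar17} added a top element in his work on the hyperdegrees below Kleene's $\mathcal O$, where he obtained the counterparts of Theorems~\ref{thm:segments} and~\ref{thm:extension}. Our proof of the extension theorem follows these authors, with a version of Kumabe--Slaman forcing \cite{SS99} for sets of ordinals.

The main work lies in Theorem~\ref{thm:segments}. Over a model of $V=L$, Adamowicz \cite{Ada77} realized every finite lattice as the degrees of constructibility of a forcing extension, and Farrington \cite{Far82} did so for well-founded lattices using Suslin trees. We need an arbitrary ground model, which we cannot first improve by forcing, since that would create further intermediate models. We also need nonamalgamability. The uniform trees of degree theory are designed to control reals, whereas an intermediate model need not be generated by a real; already Silver forcing has a nontrivial $\sigma$-closed intermediate extension. We therefore introduce a different forcing, which uses no lattice representation theory. It builds on the idea, familiar from the minimal tree forcings of \cite{JS91,KRS13}, of giving different nodes essentially different sets of successors. Its analysis borrows the mixing technique of Pr\"omel and Voigt \cite{PV85} and rank arguments in the style of \cite{BD85}.

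\section{Blockchains with Pointers}\label{sec:forcing}

In this section and the next we fix a finite semilattice $L\neq\{0,\infty\}$, and call the elements of $L\setminus\{0,\infty\}$ \emph{owners}. We shall build a set $g\subseteq\omega$, each of whose entries belongs to an owner. The model attached to $v\in L$ will be generated by the entries whose owners lie below $v$.

Two devices are involved. First, every entry carries a pointer to all that its owner could see when the entry was made. Infinitely many entries of one owner therefore determine that owner's whole model. Second, joins are coded by the relative order of two entries. This code is invisible to anyone who sees only one of them, and it survives any shrinking of the infinite sets from which entries are drawn.

A \emph{type} is a pair $\theta=(x,t)$, where $x$ is an owner and $t\subseteq\omega$ is finite. Fix a computable partition of $\omega$ into infinite sets $\Omega_\theta$, one for each type. A number in $\Omega_{(x,t)}$ has \emph{owner} $x$ and \emph{pointer} $t$. For $s\subseteq\omega$ and $y\in L$, the \emph{$y$-part} $s^y$ consists of the elements of $s$ whose owners are $\leq y$. In particular $s^0=\varnothing$. We write $s\sqsubseteq u$ if $s$ is an initial segment of $u$.

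Fix also a computable sequence of triples $(x_r,y_r,k_r)$, for $r<\omega$, each consisting of two owners and a natural number. We require that every such triple occur infinitely often and that the sequence of pairs $(x_r,y_r)$ be periodic.

\begin{definition}
Let $v\in L\setminus\{0\}$ and consider the following process. Suppose that $s$ is the set of numbers entered before round $r$, and let $w=x_r\vee y_r$. In round $r$ the owners $x_r$ and $y_r$ take one turn each. The first turn goes to $x_r$ if
\[
w\neq\infty\text{ and }k_r\in s^w,\qquad\text{or}\qquad w=\infty\text{ and }k_r\in z,
\]
and to $y_r$ otherwise. An owner who is not $\leq v$ skips its turn. An owner $x\leq v$ enters any number of type $(x,u^x)$ above $u$, where $u$ is the set of all numbers entered so far.

A \emph{$v$-history} is a finite set obtained by stopping this process at any point, and a \emph{$v$-chain} is a set obtained by running it forever.
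\end{definition}

If $v\neq\infty$, then $z$ does not affect the process, so the set of $v$-histories belongs to $M$. A $v$-history $s$ determines the type of the next entry, which we call its \emph{next type}. We write $s\cat n$ for the successor $s\cup\{n\}$, where $n$ has that type and lies above $s$. We say that $s$ is \emph{$y$-ready} if the next entry has an owner $\leq y$. Two facts are immediate from the definition.
\begin{itemize}
\item[(H1)] If $0<y\leq v$ and $s$ is a $v$-history, then $s^y$ is a $y$-history. If $s$ is $y$-ready, then $s$ and $s^y$ have the same next type.
\item[(H2)] There is a constant $c$ such that every owner $x\leq v$ occurs among any $c$ consecutive entries of a $v$-history.
\end{itemize}

\begin{lemma}\label{lem:decode}
Let $g$ be a $v$-chain and let $x,y\leq v$ be owners. An arithmetical procedure, depending only on $x$ and $y$, recovers from $g^x$ and $g^y$ the set $g^{x\vee y}$ if $x\vee y\neq\infty$, and the set $z$ if $x\vee y=\infty$.
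\end{lemma}

\begin{proof}
We may assume that $x$ and $y$ are incomparable. By counting, we can tell from $g^x$ which number $x$ entered in a given round, and likewise for $y$. A number $k$ belongs to the set in question if and only if the entry of $x$ is the smaller one in all but finitely many of the rounds with triple $(x,y,k)$.
\end{proof}

\begin{definition}
A set $H\subseteq\omega$ is \emph{full} if it has infinitely many elements of every type. For a $v$-history $s$ and a full $H$, let $T_v(s,H)$ be the tree of all $v$-histories $u$ such that either $u\sqsubseteq s$, or $s\sqsubseteq u$ and $u\setminus s\subseteq H$. We call $s$ the \emph{stem} and the members $u\sqsupseteq s$ the \emph{nodes} of the tree. For an owner $v$, the poset $\P_v\in M$ consists of the trees $T_v(s,H)$ with $H\in M$, ordered by inclusion.
\end{definition}

We drop the subscript when $v$ is clear, and write $[T]$ for the set of chains through $T$. If $S\not\subseteq T$, then $S$ has an extension whose stem is not in $T$. It follows in the usual way that the generic filters are the sets $\{T\mid g\in[T]\}$, where $g$ is a chain lying on some member of each dense set in $M$. We call such a chain generic.

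It is important that the order is inclusion of trees. Numbers whose types can no longer occur have no effect on a condition, and this will allow us to shrink different conditions independently.

We work in $M$ for the next two lemmas. When a full set $H$ and a type $\theta$ are understood, \emph{almost all} means all but finitely many elements of $H\cap\Omega_\theta$. We shall shrink full sets in two ways. In each case the new set is enumerated in increasing order, with every type visited infinitely often.
\begin{itemize}
\item \emph{Diagonalizing.} Every $\subseteq^*$-decreasing $\omega$-sequence of full sets has a full lower bound. So we can meet countably many requirements, provided that each can be met by shrinking and is then inherited by all full almost-subsets.
\item \emph{Thinning.} Suppose that a threshold is assigned to each pair of finite sets, and let $s$ be finite and $H$ full. There is a full $K\subseteq H$ above $s$ such that, for all finite $u,u'\subseteq s\cup K$, every element of $K$ above $u\cup u'$ exceeds the threshold of $(u,u')$. Indeed, only finitely many pairs matter at each step.
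\end{itemize}

\begin{lemma}\label{lem:normal}
Every extension of $T(s,H)$ has the form $T(u,K)$, where $u$ is a node of $T(s,H)$ and $K\subseteq H$ is full.
\end{lemma}

\begin{proof}
Let $T(u,A)\subseteq T(s,H)$. Since the smaller tree branches at $u$, this is a node of the larger one. If $\theta$ is the next type of some node of $T(u,A)$, then $A\cap\Omega_\theta\subseteq^*H$, and we let $K\cap\Omega_\theta=H\cap A\cap\Omega_\theta$. For the other types let $K\cap\Omega_\theta=H\cap\Omega_\theta$. By induction on length, $T(u,K)$ and $T(u,A)$ have the same nodes.
\end{proof}

\begin{lemma}\label{lem:pure}
For every sentence $\varphi$ of the forcing language and every condition $T(s,H)$, there is a full $K\subseteq H$ such that $T(s,K)$ decides $\varphi$.
\end{lemma}

\begin{proof}
Say that a full set $K$ \emph{accepts} a history $u$ if $T(u,K\setminus m)$ forces $\varphi$ for some $m$, and \emph{rejects} $u$ if the same holds for $\neg\varphi$. By diagonalizing, we may assume that every history accepted or rejected by a full $K\subseteq^*H$ is already accepted or rejected by $H$. Call the other histories \emph{neutral}. Diagonalizing again, we may assume that, for each $u$, almost all successors of $u$ have the same status.

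Suppose that almost all successors of $u$ are accepted. Thinning gives a full $K\subseteq H$ such that $T(u\cat n,K)$ forces $\varphi$ for every successor $u\cat n$ with $n\in K$. These conditions are predense below $T(u,K)$, so $u$ is accepted. The same holds for rejection. Hence almost all successors of a neutral history are neutral. If $s$ were neutral, thinning would give a condition $T(s,K)$, with $K\subseteq H$, all of whose nodes are neutral. By Lemma~\ref{lem:normal}, no extension of it would decide $\varphi$.
\end{proof}

The next lemma says that the owners below $y$ can build their generic without regard to the others. We allow $v=\infty$ in it.

\begin{lemma}\label{lem:lift}
Let $y\leq v$ be an owner, let $s$ be a $v$-history, and let $H\in M$ be full. There is a full $H'\subseteq H$ in $M$ with the following property. For every $S\leq T_y(s^y,H')$ in $\P_y$ there is a tree $T_v(u,K)\subseteq T_v(s,H)$, with $K\in M$ full, all of whose members have their $y$-parts in $S$. A single $H'$ can be chosen for finitely many histories $s$.
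\end{lemma}

\begin{proof}
Given $n$, consider all ways of prolonging a subset of $\{0,\dots,n\}$ by at most $c$ entries with arbitrary owners, where each entry is the least element of $H$ of the required type above $n$ and above the previous entries. Let $\ell(n)\geq n$ bound the finitely many numbers that arise. The function $\ell$ is in $M$. Let $n_0$ bound the given histories, and choose $H'$ so that $\min H'>\ell(n_0)$ and $n'>\ell(n)$ whenever $n<n'$ are in $H'$.

By Lemma~\ref{lem:normal} we have $S=T_y(t,K)$ with $K\subseteq H'$ and $t\setminus s^y\subseteq H'$. We add the elements of $t\setminus s^y$ to $s$ one at a time. Before adding each, we make the history $y$-ready with entries from $H$, chosen as above. These fit into the gap by (H2), and the element of $t$ then has the right type by (H1). This gives a node $u$ of $T_v(s,H)$ with $u^y=t$, and $T_v(u,K)$ is as required.
\end{proof}

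\begin{corollary}\label{cor:lift}
\leavevmode
\begin{enumerate}
\item If $g$ is $\P_v$-generic and $0<y\leq v$, then $g^y$ is $\P_y$-generic.
\item If $g$ is $\P_v$-generic and $y<v$, then $g\notin M[g^y]$.
\item There is an $\infty$-chain $g$ such that $g^v$ is $\P_v$-generic over $M$ for every owner $v$.
\end{enumerate}
\end{corollary}

\begin{proof}
Part (1) follows from Lemma~\ref{lem:lift} by density. For (3), use the lemma to build a descending sequence of trees $T_\infty(s_i,H_i)$ with $H_i\in M$, treating one dense subset of one $\P_v$ at each step, and let $g=\bigcup_is_i$.

Part (2) is clear for $y=0$, since $\P_v$ is atomless. Suppose that $y\neq0$ and that $T(s,H)$ forces $\dot g$ to be the value of the $\P_y$-name $\sigma$ under $\dot g^y$. Take a node that is not $y$-ready, and two of its successors $u_0\neq u_1$ in the tree. They have the same $y$-part $t$. Choose $H'$ as in Lemma~\ref{lem:lift} for both, and let $S\leq T_y(t,H')$ decide whether $u_0\sqsubseteq\sigma$. Both $T(u_0,H)$ and $T(u_1,H)$ have extensions forcing $\dot g^y\in[S]$. These must agree on whether $u_0\sqsubseteq\dot g$, which is absurd.
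\end{proof}

\section{Classifying the Intermediate Models}\label{sec:classify}

We now show that $\P_v$ has no intermediate extensions besides the intended ones.

\begin{theorem}\label{thm:classify}
Let $v$ be an owner and let $g$ be $\P_v$-generic over $M$. For every set of ordinals $a\in M[g]$ there is a $y\leq v$ with $M[a]=M[g^y]$.
\end{theorem}

Let $y$ be minimal with $a\in M[g^y]$. If $y=0$ we are done, and otherwise Corollary~\ref{cor:lift}(1) allows us to replace $v$ by $y$. So fix a name $\tau$ for a set of ordinals and a condition $T_0=T(s_0,H)$ such that
\[
T_0\Vdash\tau\notin M[\dot g^y]\qquad\text{for all }y<v.
\]
It suffices to find an extension of $T_0$ that forces $\dot g\in M[\tau]$. We shall find one on which distinct generic chains give distinct values to $\tau$. Until the final proof we work in $M$, and a history means a node of $T_0$. The set $H$ will be shrunk several times.

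A full set $K$ \emph{separates} two histories $s$ and $s'$ if, for some $m$ and some ordinal $\alpha$, the conditions $T(s,K\setminus m)$ and $T(s',K\setminus m)$ decide $\alpha\in\tau$ in opposite ways. By diagonalizing, we may assume that every pair separated by a full $K\subseteq^*H$ is separated by $H$. We call such pairs \emph{separated}. All other pairs are \emph{mixed}, written $s\sim s'$. Further shrinking does not change these notions.

Mixing is an equivalence relation. For if $s$ and $s''$ are separated at $\alpha$, then Lemma~\ref{lem:pure} gives a full $K\subseteq H$ such that $T(s',K)$ decides $\alpha\in\tau$, and this $K$ separates $s'$ from $s$ or from $s''$.

\begin{lemma}\label{lem:independent}
Let $y<v$, let $s$ be a history, and let $K\subseteq H$ be full. Then $T=T(s,K)$ has two separated nodes with the same $y$-part.
\end{lemma}

\begin{proof}
For a condition $S$ let $S^y=\{u^y\mid u\in S\}$, and say that a chain $g$ \emph{fits} $S$ if every finite initial segment of $g^y$ lies in $S^y$. The set
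\[
\{\alpha\mid\text{$\dot g$ fits some $S\leq T$ that forces $\alpha\in\tau$}\}
\]
is forced by $T$ to contain $\tau$ and to lie in $M[\dot g^y]$. It is therefore forced to differ from $\tau$. So there are $S,S'\leq T$ and $\alpha$ such that $S$ forces $\alpha\in\tau$, while $S'$ forces that $\alpha\notin\tau$ and that $\dot g$ fits $S$. The latter implies $(S')^y\subseteq S^y$.

Write $S=T(u,A)$ and $S'=T(u',A')$ with $A,A'\subseteq K$. The inclusion $(S')^y\subseteq S^y$ yields:
\begin{equation}\label{eq:fit}
\text{if $\theta$ is the next type of a $y$-ready node of $S'$, then $A'\cap\Omega_\theta\subseteq^*A$.}
\end{equation}
There are nodes $w$ of $S$ and $w'$ of $S'$ with the same $y$-part. If $y=0$, take the stems. Otherwise take a node $w'$ whose $y$-part has an element above $u$, and a member $w$ of $S$ with $w^y=(w')^y$; this $w$ is necessarily a node.

We now extend $w$ and $w'$, always using a number larger than all those used so far. If one of them is not $y$-ready, we extend it alone, within its own tree. If both are $y$-ready, they have the same next type, and by \eqref{eq:fit} we can extend both by the same element of $A\cap A'$. We continue until each has gained at least $c$ entries. The $y$-parts are still equal. For every owner $x\leq v$ with $x\not\leq y$, each of $w$ and $w'$ now has an entry of $x$ that the other lacks. Hence $w^x$ and $(w')^x$ are $\sqsubseteq$-incomparable.

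Define a full $B\subseteq K$ one type $\theta=(x,t)$ at a time:
\[
B\cap\Omega_\theta=
\begin{cases}
A\cap A'\cap\Omega_\theta&\text{if $x\leq y$ and this set is infinite,}\\
A\cap\Omega_\theta&\text{for the other types with $x\leq y$,}\\
A\cap\Omega_\theta&\text{if $x\not\leq y$ and $w^x\sqsubseteq t$,}\\
A'\cap\Omega_\theta&\text{otherwise.}
\end{cases}
\]
An entry of an owner $x\not\leq y$ made after $w$ has a pointer extending $w^x$. One made after $w'$ has a pointer extending $(w')^x$, and so not extending $w^x$. Together with \eqref{eq:fit}, an induction on length now gives $T(w,B)\subseteq S$ and $T(w',B)\subseteq S'$. So $B$ separates $w$ and $w'$.
\end{proof}

The lemma provides some separated pairs. We need more: any two chains that agree exactly on their $y$-parts should eventually be separated, however their other entries interleave. For this we assign ranks to pairs of histories.

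Let $y<v$. A \emph{$y$-pair} is a pair of histories $(s,s')$ with the same $y$-part. If $y\neq0$, the following \emph{moves} are available at such a pair:
\begin{itemize}
\item if $s$ is not $y$-ready, pass to $(s\cat n,s')$;
\item if $s'$ is not $y$-ready, pass to $(s,s'\cat n)$;
\item if both are $y$-ready, pass to $(s\cat n,s'\cat n)$.
\end{itemize}
If $y=0$, only the first move is available. Each move has one \emph{outcome} for each large $n$ of the appropriate type.

For a full $K\subseteq^*H$, let $D^y_K$ be the least set of $y$-pairs with two properties. It contains all separated $y$-pairs, and it contains a pair whenever, for every move available there, almost all outcomes with $n\in K$ are in the set. This set grows as $K$ shrinks, and there are only countably many pairs. By diagonalizing we may therefore assume that $D^y_K=D^y_H$ for all $y<v$ and all full $K\subseteq^*H$; call this set $D^y$. Diagonalizing again, we may assume that each move has almost all of its outcomes in $D^y$ or almost all outside it.

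The \emph{rank} of a pair in $D^y$ is the stage at which it enters the inductive definition of $D^y_H$. If a pair in $D^y$ is mixed, then almost all outcomes of each of its moves have smaller rank.

\begin{lemma}\label{lem:rank}
Every $y$-pair belongs to $D^y$.
\end{lemma}

\begin{proof}
Suppose that the set $E$ of $y$-pairs outside $D^y$ is nonempty. Every pair in $E$ is mixed and has a \emph{good} move, almost all of whose outcomes are in $E$.

If $y=0$, take $(s,s')\in E$. Thinning gives a $K$ such that $(u,s')\in E$ for every node $u$ of $T(s,K)$. All these nodes are mixed with one another, contradicting Lemma~\ref{lem:independent}.

Now let $y\neq0$, so that $E$ is symmetric. Let $F$ be the set of histories occurring in pairs of $E$, and let $\approx$ be the equivalence relation on $F$ generated by $E$. Equivalent histories are mixed and have the same $y$-part. We claim:
\begin{itemize}
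\item[(a)] If $s\in F$, then $s\cat n\in F$ for almost all $n$. If moreover $s$ is not $y$-ready, then $s\cat n\approx s$ for almost all $n$.
\item[(b)] If $s\approx s'$ are both $y$-ready, then $s\cat n\approx s'\cat n$ for almost all $n$.
\end{itemize}
To prove this we define a partial invariant $\gamma$. If $s$ is $y$-ready and almost all of its successors are in $F$, let $\gamma(s)$ be the function $n\mapsto[s\cat n]_\approx$, taken modulo finite changes. If $s$ is not $y$-ready, let $\gamma(s)$ be the common value of almost all $\gamma(s\cat n)$, if there is one. This recursion is well-founded by (H2).

We show that, for $(s,s')\in E$, statement (a) holds for both $s$ and $s'$, and $\gamma(s)$ and $\gamma(s')$ are defined and equal. We use induction on the greatest number of consecutive one-sided moves possible from $(s,s')$, which is at most $2c$. If the good move is two-sided, the assertion is immediate. Suppose that it extends $s$ alone, the other case being symmetric. For almost all $n$ we have $(s\cat n,s')\in E$, and so $s\cat n\approx s'\approx s$. This gives (a) for $s$. The induction hypothesis gives (a) for $s'$, as well as $\gamma(s\cat n)=\gamma(s')$ for almost all $n$. Hence $\gamma(s)=\gamma(s')$. It follows that $\gamma$ is constant on equivalence classes, which proves (b).

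Fix $s\in F$. By thinning, choose $K\subseteq H$ so that, for nodes of $T(s,K)$, statements (a) and (b) hold for all $n\in K$ of the right type above the nodes concerned. Then all these nodes are in $F$. We show by induction on $|u|+|u'|$ that nodes $u,u'$ with the same $y$-part are equivalent. If one of them ends in an entry beyond $s$ whose owner is not $\leq y$, delete that entry and use (a). Otherwise either $u=u'=s$, or both end in the same entry beyond $s$, with an owner $\leq y$, and we delete it and use (b). Thus any two nodes with the same $y$-part are mixed, again contradicting Lemma~\ref{lem:independent}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:classify}]
By thinning and Lemma~\ref{lem:rank}, choose a full $K\subseteq H$ above $s_0$ such that the following hold whenever $u,u'$ are nodes of $T=T(s_0,K)$ and $n\in K$ lies above both.
\begin{itemize}
\item[(i)] If $u$ and $u'$ are separated, then $T(u,K\setminus n)$ and $T(u',K\setminus n)$ decide some statement $\alpha\in\tau$ in opposite ways.
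\item[(ii)] If $y<v$ and $(u,u')$ is a mixed $y$-pair, then any move that uses $n$ lowers its rank.
\end{itemize}
Suppose that $g\neq h$ are generic chains through $T$ with $\tau^g=\tau^h$. For $n\in K$ write $g_n=g\cap n$ and $h_n=h\cap n$. Since $g$ lies on $T(g_n,K\setminus n)$ and $h$ lies on $T(h_n,K\setminus n)$, clause (i) gives $g_n\sim h_n$ for all $n\in K$.

By Lemma~\ref{lem:decode} there is a largest $y\leq v$ with $g^y=h^y$, and $y<v$. If $g$ and $h$ share an entry $n$ with owner $x$, then its pointer equals both $(g_n)^x$ and $(h_n)^x$. So if they share infinitely many entries of $x$, then $x\leq y$. Hence there is an $m\in K$ from which point on the shared entries are exactly those with owners $\leq y$.

If $y\neq0$, then, as $n$ runs through $K\setminus m$, the $y$-pair $(g_n,h_n)$ changes infinitely often, and every change is a move. By (ii) we get an infinite descending sequence of ranks. If $y=0$, then at most one of $g_n$ and $h_n$ changes at each step, so $g_n\sim g_m$ for all $n\in K\setminus m$ by transitivity. Now the $0$-pairs $(g_n,g_m)$ give an infinite descending sequence of ranks. Thus distinct generic chains through $T$ give distinct values to $\tau$.

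Finally, let $g\in[T]$ be generic and let $N=M[\tau^g]$, so that $M[g]$ is a forcing extension of $N$. Suppose that $g\notin N$. Then some condition of that forcing forces a name for $g$ to denote an $M$-generic chain through $T$ which is not in $N$ and gives $\tau$ the value $\tau^g$. This condition has two extensions that disagree about the chain. Taking $N$-generic filters through them, we contradict the previous paragraph. So $T$ forces $\dot g\in M[\tau]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:segments}]
The case $L=\{0,\infty\}$ is trivial. Otherwise take $g$ as in Corollary~\ref{cor:lift}(3), and let $f(v)=M[g^v]$ for $v\neq\infty$ and $f(\infty)=\infty$. By Lemma~\ref{lem:decode} the map $f$ preserves joins. This includes those equal to $\infty$, since no member of $\U$ contains $z$. By Corollary~\ref{cor:lift}(2) it is strictly increasing, and hence injective. By Theorem~\ref{thm:classify}, every member of $\U$ below some $M[g^v]$ is in its range. For the second assertion, add a new top element to the given lattice.
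\end{proof}

\section{Extending Embeddings by Coding with Help}\label{sec:help}

We now have to build new models around old ones over which we have no control. The following lemma produces a single object $G$ which is generic over several \emph{protected} models at once, and which reveals a \emph{secret} $b_j$ to any model that has the \emph{helper} $a_j$. The protected models need not be amalgamable. The forcing is a variant of Kumabe--Slaman forcing, and the compactness argument is adapted from \cite{SS99}.

\begin{lemma}\label{lem:help}
Let $\mathcal W$ be a countable set of models of the same height, let $\mathcal P\subseteq\mathcal W$ be finite, and let $\lambda$ be an infinite ordinal below that height. Let $a_j,b_j\subseteq\lambda$ for $j<k$, with the $a_j$ distinct. Suppose that every $N\in\mathcal P$ that contains $a_j$ also contains $b_j$. Then there is a set of ordinals $G$ such that:
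\begin{enumerate}
\item for each $N\in\mathcal P$ there is a least model $N[G]$ containing $N$ and $G$, and it is a forcing extension of $N$;
\item every model containing $G$ and $a_j$ contains $b_j$;
\item $G$ belongs to no member of $\mathcal W$;
\item if $N\in\mathcal P$ and $W\in\mathcal W$, then every set of ordinals in $N[G]\cap W$ belongs to $N$.
\end{enumerate}
\end{lemma}

\begin{proof}
We identify subsets of $\lambda$ with their characteristic functions. An \emph{axiom} is a pair $(\sigma,\alpha)$, where $\sigma$ is a finite partial function from $\lambda$ to $2$ and $\alpha<\lambda$. It \emph{applies} to $a$ if $\sigma\subseteq a$. For a set $s$ of axioms, let $s(a)$ be the set of all $\alpha$ such that some $(\sigma,\alpha)\in s$ applies to $a$. We shall build a set $G$ of axioms with $G(a_j)=b_j$, and code it constructibly as a set of ordinals.

Let $\K$ consist of the pairs $(s,X)$, where $s$ is a finite set of axioms with $s(a_j)\subseteq b_j$ for all $j$, and $X$ is a finite set of subsets of $\lambda$ with no $a_j$ as an element. Let $(t,Y)\leq(s,X)$ if $t\supseteq s$, $Y\supseteq X$, and no axiom of $t\setminus s$ applies to a member of $X$. For $N\in\mathcal P$, let $\K_N\in N$ be the poset defined in the same way inside $N$, using only those $j$ with $a_j\in N$. The \emph{restriction} $(s,X)\mapsto(s,X\cap N)$ is an order-preserving map from $\K$ to $\K_N$. We build a descending sequence in $\K$ that accomplishes countably many tasks, and let $G$ be the union of its first coordinates.

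Let $(s,X)$ be the current condition. To put a given $\alpha\in b_j$ into $G(a_j)$, choose a finite $\sigma\subseteq a_j$ that is contained in no other $a_i$ and in no member of $X$, and add $(\sigma,\alpha)$ to $s$. To make $G$ differ from a given set $G_0\in\bigcup\mathcal W$, choose $\sigma$ contained in no $a_j$ and in no member of $X$, with $(\sigma,0)\notin s$. If $(\sigma,0)\notin G_0$, add this axiom to $s$. Otherwise add to $X$ some total extension of $\sigma$. These tasks secure (2) and (3).

For the remaining tasks fix $N\in\mathcal P$. Let $\vec e=(e_1,\dots,e_m)$ list the members of $X$ together with the $a_j$ that are not in $N$. Choose finite $\sigma_i\subseteq e_i$ contained in no $a_j\in N$, and let $C$ be the compact set of all $\vec w\in(2^\lambda)^m$ with $\sigma_i\subseteq w_i$ for all $i$. For $p=(t,Y)\leq(s,X\cap N)$ in $\K_N$, let $U_p$ be the clopen set of those $\vec w\in C$ such that no axiom of $t\setminus s$ applies to any $w_i$. We make three observations.
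\begin{itemize}
\item[(A)] If $p=(t,Y)$ and $\vec e\in U_p$, then $(t,X\cup Y)$ extends $(s,X)$ in $\K$ and restricts to $p$.
\item[(B)] If $\vec w\in C\cap N$, then $(s,X\cup\{w_1,\dots,w_m\})$ extends $(s,X)$ in $\K$. Every extension $p$ of its restriction satisfies $\vec w\in U_p$.
\item[(C)] If a family of clopen sets coded in $N$ covers $C\cap N$, then it covers $C$.
\end{itemize}
The first two follow from the definitions. For (C), compactness in $N$ gives a finite subcover, and this depends on only finitely many coordinates.

Let $D\in N$ be dense in $\K_N$. By (B), the sets $U_p$ with $p\in D$ cover $C\cap N$. By (C), one of them contains $\vec e$. So by (A) we can extend $(s,X)$ to a condition whose restriction is in $D$. The restrictions of our sequence will therefore generate an $N$-generic filter. A condition $(t,Y)\in\K_N$ lies in this filter if and only if $t\subseteq G$ and no axiom of $G\setminus t$ applies to a member of $Y$. So the filter can be recovered from $G$, and (1) follows.

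Finally, let $\tau\in N$ be a $\K_N$-name for a set of ordinals, and let $d\in\bigcup\mathcal W\setminus N$ be a set of ordinals. Consider the sets $U_p\cap U_q$, where $p$ and $q$ decide some statement $\alpha\in\tau$ in opposite ways. If one of them contains $\vec e$, apply (A) to whichever of $p$ and $q$ disagrees with $d$. Otherwise, by (C), some $\vec w\in C\cap N$ lies in none of them. The restriction of the condition in (B) then decides every statement $\alpha\in\tau$, so the value of $\tau$ will lie in $N$. In both cases this value will differ from $d$, which secures (4).
\end{proof}

The hyperuniverse theorem is the case in which every secret is $z$.

\begin{proof}[Proof of Theorem~\ref{thm:hyper}]
We may assume that the common height $\eta$ is that of $M$. Let $N\in\mathcal N$. For each $W\in\mathcal P$ there is a set of ordinals in $N\setminus W$. Combine these finitely many sets into one set of ordinals $a_N\in N$, which then belongs to no member of $\mathcal P$. Apply Lemma~\ref{lem:help}, protecting $\mathcal P$, with the sets $a_N$ as helpers and $z$ as the secret for each. For every $W\in\mathcal P$ the structure $L_\eta[G]$ is an inner model of $W[G]$, so it is a model that amalgamates with $W$. Any model containing both $L_\eta[G]$ and a member of $\mathcal N$ contains $z$, and so has height greater than $\eta$.
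\end{proof}

For the extension theorem we follow \cite{JS93}. We first give every new element an independent key. We then supply all new elements with one set $G$ that enforces the required joins.

\begin{proof}[Proof of Theorem~\ref{thm:extension}]
If $Q$ is not an end extension of $P$, then the embedding of $P$ given by Theorem~\ref{thm:segments} does not extend. So suppose that it is one, let $f\colon P\to\U^\infty$ be an embedding, and let $R=Q\setminus P$.

Obtain sets $x_r$, for $r\in R$, by applying Lemma~\ref{lem:help} once for each $r$. We use no helpers, and each time we protect all the models
\[
N_{p,S}=f(p)[x_r\mid r\in S]\qquad(p\in P\setminus\{\infty\},\ S\subseteq R)
\]
that have been defined so far. All these models are in $\U$. By clauses (3) and (4), we have $N_{p,S}\subseteq N_{p',S'}$ if and only if $p\leq p'$ and $S\subseteq S'$. Choose sets of ordinals $a_{p,S}$ with $N_{p,S}=M[a_{p,S}]$; they are distinct.

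For $q\in Q\setminus\{\infty\}$, let $\pi(q)$ be the largest element of $P$ below $q$, and let $R_q=\{r\in R\mid r\leq q\}$. Then $q=\pi(q)\vee\bigvee R_q$. Write $N_q$ and $a_q$ for $N_{\pi(q),R_q}$ and $a_{\pi(q),R_q}$. Thus $N_q\subseteq N_{q'}$ if and only if $q\leq q'$. Since $Q$ is an end extension, $N_p=f(p)$ for $p\in P\setminus\{\infty\}$.

Apply Lemma~\ref{lem:help} once more, with $\mathcal W$ the set of all $N_{p,S}$, protecting the models $N_q$ for $q\in R$. The helpers are the sets $a_{p,S}$. The secret for $a_{p,S}$ is $a_t$ if $t=p\vee\bigvee S$ is different from $\infty$, and is $z$ otherwise. If $a_{p,S}\in N_q$, then $p\leq\pi(q)$ and $S\subseteq R_q$, so $t\leq q$ and the secret is in $N_q$. Hence the hypothesis of the lemma holds. Extend $f$ by setting $f(q)=N_q[G]$ for $q\in R$.

This map is order-preserving, since everything above an element of $R$ is in $R\cup\{\infty\}$. Conversely, let $q,q'\neq\infty$ with $f(q)\subseteq f(q')$. Then $a_q\in f(q')$, so $a_q\in N_{q'}$ by clause (4), and therefore $q\leq q'$.

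It remains to check joins $q\vee q'$ with $q\in R$ and $q'\neq\infty$. Suppose that $W\in\U$ contains $f(q)$ and $f(q')$. Since $f$ was an embedding of $P$, the element $p=\pi(q)\vee\pi(q')$ is not $\infty$, and $W$ contains $N_{p,S}$ for $S=R_q\cup R_{q'}$. It also contains $G$, and hence the secret for $a_{p,S}$. Now $p\vee\bigvee S=q\vee q'$. As $z\notin W$, we conclude that $q\vee q'\neq\infty$ and that $W\supseteq N_{q\vee q'}[G]=f(q\vee q')$.
\end{proof}

The question in \cite{HHK19} was also asked for \emph{$*$-embeddings} of posets with a least element. These are order embeddings under which a nonempty finite set has an upper bound if and only if its image does, and has a nonzero lower bound if and only if its image does. The least element is sent to $M$.

\begin{theorem}\label{thm:star}
Let $Q$ be a finite poset with a least element and let $P$ be an initial segment of $Q$. Suppose that for each $q\in Q$ there is a largest element $\pi(q)$ of $P$ below $q$. Then every $*$-embedding $f\colon P\to\U$ extends to a $*$-embedding of $Q$.
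\end{theorem}

\begin{proof}
List $Q\setminus P$ as $r_1,\dots,r_k$, and let $N^0_q=f(\pi(q))$. At step $i$, apply Lemma~\ref{lem:help} with $\mathcal W=\{N^{i-1}_q\mid q\in Q\}$, protecting the models with $q\geq r_i$. For each join of members of $\mathcal W$ that exists in $\U$ and is contained in no protected model, take as a helper a set of ordinals generating it over $M$, with secret $z$. This gives a set $G_i$. Let $N^i_q=N^{i-1}_q[G_i]$ if $r_i\leq q$, and $N^i_q=N^{i-1}_q$ otherwise.

By clauses (3) and (4), for $p\in P$ and $j\leq i$ we have
\begin{equation}\label{eq:star}
f(p)\subseteq N^i_q\iff p\leq q,\qquad\qquad G_j\in N^i_q\iff r_j\leq q.
\end{equation}
So $q\mapsto N^k_q$ is an order embedding that extends $f$.

Suppose that $X\subseteq Q$ has no upper bound. If $X\subseteq P$, its image has none by the hypothesis on $f$. Otherwise let $i$ be largest with $r_i\in X$. We may assume that the models $N^{i-1}_q$, for $q\in X$, have a join. If this join were contained in a protected model $N^{i-1}_{q'}$, then $q'$ would be an upper bound of $X$ by \eqref{eq:star}. So the join contains a helper. Any model above the image of $X$ contains this helper and $G_i$, and hence $z$.

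Suppose next that a nonempty $X\subseteq Q$ has no nonzero lower bound, and let $a$ be a set of ordinals lying in $N^i_q$ for all $q\in X$, where $i>0$. Some $q\in X$ is not above $r_i$, so $a$ lies in a model of the previous step. By clause (4), it lies in $N^{i-1}_q$ for all $q\in X$. Continuing downward, we find that $M[a]\subseteq f(\pi(q))$ for all $q\in X$. The elements $\pi(q)$ have no nonzero lower bound, so $a\in M$. Thus $M$ is the only lower bound of the image of $X$.
\end{proof}

Neither hypothesis can simply be dropped. A minimal extension of $M$ shows this for the first. For the second, let $P$ be the five-element lattice with three atoms, embedded as in Theorem~\ref{thm:segments}. No model contains two of the atoms without containing the third.

\section{The Theory of the Multiverse}\label{sec:theory}

The two halves of the paper combine into a purely finite test for truth.

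\begin{theorem}\label{thm:criterion}
Let $\varphi$ be a quantifier-free formula in the language $\{\leq,\vee,0,\infty\}$. The following are equivalent.
\begin{enumerate}
\item $\U^\infty\vDash\forall\vec x\,\exists\vec y\,\varphi(\vec x,\vec y)$.
\item Whenever a semilattice $P$ is generated by a tuple $\vec a$ of the same length as $\vec x$, it has an end extension $Q$, generated by $\vec a$ and a tuple $\vec b$ of the same length as $\vec y$, such that $Q\vDash\varphi(\vec a,\vec b)$.
\end{enumerate}
\end{theorem}

\begin{proof}
A semilattice generated by $n$ elements has at most $2^n+1$ elements, so $P$ and $Q$ are finite. Assume (1), and embed $P$ as in Theorem~\ref{thm:segments}. The image of $\vec a$, together with witnesses for $\vec y$, generates the required end extension. Assume (2), and let $\vec a$ be a tuple in $\U^\infty$, generating $P$. Take $Q$ and $\vec b$ as in (2). By Theorem~\ref{thm:extension} the inclusion of $P$ into $\U^\infty$ extends to $Q$, and the image of $\vec b$ provides witnesses.
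\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:theory}]
Condition (2) of Theorem~\ref{thm:criterion} does not mention $M$ and can be checked by a finite search. This proves the first assertion.

For the second we use a theorem of Nies \cite{Nie96}: the $\forall\exists\forall$-theory of finite distributive lattices, in the language of partial orders, is hereditarily undecidable. That is, no subset of this theory that contains all logically valid $\forall\exists\forall$-sentences is decidable. Given a $\forall\exists\forall$-sentence $\psi$, let $\psi^*$ say that $\psi$ holds in the interval $[a,b]$ whenever $a\leq b$. This is again a $\forall\exists\forall$-sentence. Consider the set of those $\psi$ for which $\psi^*$ holds in $\U$, or in the generic multiverse of $M$. It contains the valid sentences. By Theorem~\ref{thm:segments}, all of its members hold in every finite lattice. So it is undecidable.
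\end{proof}

The assertion that $x_0,\dots,x_n$ are amalgamable is expressed by $x_0\vee\dots\vee x_n\neq\infty$. So the $\forall\exists$-theory of $\U$ in the language with inclusion and the amalgamability predicates of \cite[Corollary~2.4]{HHK19} is decidable, and two is the largest number of quantifier blocks for which this holds.

The undecidability proof applies equally to the hyperuniverse, since the interval between $M$ and a forcing extension is the same there. The decidability proof applies to the part of the hyperuniverse consisting of the models $L_\eta[a]$, with $a$ a bounded subset of the height $\eta$. Indeed, these models are closed under set forcing and under joins of bounded pairs, and each is generated over $L_\eta$ by a set of ordinals. Nothing more was used in Section~\ref{sec:help}.

Two cases remain outside the reach of our methods. Reitz \cite{Rei07} showed that there are generic multiverses with no bedrock. Our theorems describe every cone in such a multiverse, but a two-quantifier sentence can also speak about arbitrarily deep grounds.

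\begin{question}
Is the $\forall\exists$-theory of a generic multiverse without a bedrock always decidable? Do all such multiverses have the same $\forall\exists$-theory?
\end{question}

In the full hyperuniverse, a model need not be generated by a set, and our argument that amalgamable pairs have joins no longer applies.

\begin{question}
Is the $\forall\exists$-theory of the hyperuniverse decidable?
\end{question}

\end{document}
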